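\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[On a conjecture of Sturmfels, Timme and Zwiernik]{A short proof of a conjecture of \linebreak Sturmfels, Timme and Zwiernik}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
We give an elementary proof of the formulas, conjectured by Sturmfels, Timme and Zwiernik and established by Manivel, for the ML-degrees of generic linear covariance models of dimension at most four. The likelihood equations are the critical equations of a single polynomial, and B\'ezout's theorem counts their solutions.
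\end{abstract}

\maketitle

\section{Introduction}

The \emph{ML-degree} of a statistical model is the number of complex critical points of its likelihood function, for generic data. A linear covariance model consists of the centered Gaussian distributions whose covariance matrix lies in a given linear space. Its ML-degree has the following description \cite[Proposition 3.1]{stz}.

\smallskip
Fix $n\ge 2$. We write $\Sym_n$ for the space of complex symmetric $n\times n$ matrices, and take orthogonals with respect to $\langle A,B\rangle=\tr(AB)$.

\begin{definition}
The ML-degree of a subspace $\cL\subset\Sym_n$ is the number of pairs $(\Sigma,K)$ such that
\begin{equation}\label{ML}
\Sigma\in\cL,\qquad K\Sigma=I_n,\qquad KSK-K\in\cL^\perp,
\end{equation}
where $S\in\Sym_n$ is generic.
\end{definition}

Let $ML_m$ be its value on a generic subspace of dimension $m\le\binom{n+1}{2}$.

\begin{theorem}\label{main}
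The generic linear covariance models of dimensions two, three and four have ML-degrees
\begin{align*}
ML_2&=2n-3,\\
ML_3&=3n^2-9n+7,\\
ML_4&=\frac{11}{3}n^3-18n^2+\frac{85}{3}n-15.
\end{align*}
\end{theorem}

The first formula is due to Coons, Marigliano and Ruddy \cite{cmr}. The other two were predicted in \cite[Conjecture 4.2]{stz}. Manivel \cite{man} proved them by applying the Thom--Porteous formula on the variety of complete quadrics, and then analyzing two exceptional divisors.

\smallskip
Our proof needs neither blow-ups nor characteristic classes. It rests on the observation that the solutions $\Sigma$ of (\ref{ML}) are exactly the invertible critical points, on $\cL$, of the \emph{polynomial}
$$F=(n-1)P-T,\qquad\text{where}\quad P=\det\Sigma,\quad T=\tr(S\adj\Sigma).$$
B\'ezout's theorem gives $(n-1)^m$ solutions of $dF=0$ in $\PP^m$. Two kinds must be discarded: the zero matrix, of multiplicity $(n-2)^m$, and, when $m=4$, a set of $\binom{n+1}{3}$ double points at infinity.

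The plan of applying B\'ezout's theorem, and then subtracting the origin and the points at infinity, comes from \cite{cmr}. The equations used there are $P\,dP+P\,dT-T\,dP=0$, of degree $2n-1$. They vanish on the whole cone $P=T=0$, which has positive dimension once $m\ge3$. Replacing them by $dF=0$ removes this excess and shortens the local computations. The correction by twice the number of corank two points already appears, through a different argument, in \cite{man}.

\section{Symmetroids}

The matrices of corank $r<n$ form a $GL_n$-orbit in $\PP(\Sym_n)$, of codimension $\binom{r+1}{2}$. Its affine tangent space at $\Sigma$ consists of the matrices $X\Sigma+\Sigma X^t$, that is, of the quadratic forms vanishing on $\ker\Sigma$. For $r=2$, it is classical that the closure of this orbit has degree $\binom{n+1}{3}$ \cite[Proposition 12]{ht}.

By Bertini's theorem, a generic $\PP(\cL)$ is transverse to all these orbits. In other words:
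\begin{equation}\tag{$*$}\label{star}
\text{for every nonzero $\Sigma\in\cL$, the restriction $\cL\to S^2(\ker\Sigma)^\vee$ is onto.}
\end{equation}
From now on we fix $\cL$ satisfying \eqref{star}, of dimension $m\in\{2,3,4\}$. We regard $P$ and $T$ as forms of degrees $n$ and $n-1$ on $\cL$, and all differentials are taken on $\cL$.

The map in \eqref{star} kills $\Sigma$, so the corank $r$ of $\Sigma$ satisfies $\binom{r+1}{2}\le m-1$. Hence $r\le1$ if $m\le3$. If $m=4$, which requires $n\ge3$, then $r\le2$, and by transversality $\PP(\cL)$ has exactly $\binom{n+1}{3}$ points of corank two. We call them the \emph{nodes}.

Among the points of $\PP(\cL)$, \emph{the differential $dP$ vanishes exactly at the nodes}. Indeed, $d_\Sigma P(A)=\tr(A\adj\Sigma)$. This is zero at a node, and nonzero for $A=\Sigma$ invertible. In corank one it equals $v^tAv$ for some generator $v$ of $\ker\Sigma$, and this is not identically zero on $\cL$ by \eqref{star}.

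\smallskip
Let us expand $P$ and $T$ at a node $[\Sigma_0]$. Since $T$ is the derivative of the determinant in the direction $S$, a simultaneous congruence on $\cL$ and $S$ multiplies $P$ and $T$ by the same nonzero constant. So we may assume that $\Sigma_0=\diag(0,0,1,\ldots,1)$. By \eqref{star} there is a basis $\Sigma_0,A,B,C$ of $\cL$ such that the upper left $2\times2$ blocks of $\Sigma=\Sigma_0+aA+bB+cC$ and of $S$ read
$$\begin{pmatrix}a&b\\ b&c\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\alpha&\beta\\ \beta&\gamma\end{pmatrix}.$$
Write $O_k$ for terms of order at least $k$. For $X\in\Sym_n$ we have $\det(\Sigma_0+X)=X_{11}X_{22}-X_{12}^2+O_3$. Therefore, in the affine chart $(a,b,c)$ of $\PP(\cL)$,
\begin{equation}\label{local}
P=ac-b^2+O_3,\qquad T=\gamma a-2\beta b+\alpha c+O_2.
\end{equation}
There are finitely many nodes, so for generic $S$ the determinant $\Delta=\alpha\gamma-\beta^2$ is nonzero at each of them.

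\begin{lemma}\label{bertini}
For generic $S$, the differential $dT$ vanishes nowhere on $\cL\setminus\{0\}$. Moreover, $dP$ and $dT$ are linearly independent at every corank one matrix of $\cL$ where $T=0$.
\end{lemma}

\begin{proof}
As $S$ varies, the forms $T$ describe a linear system whose base points are given by $\adj\Sigma=0$, so they are the nodes. Apply Bertini's theorem to the complement of the nodes in $\PP(\cL)$, and to their complement in the symmetroid $\{P=0\}$; both are smooth. It shows that, away from the nodes, the divisor $\{T=0\}$ is smooth and transverse to the symmetroid. At a node, $dT\ne0$ by (\ref{local}). Finally, $dT\neq0$ wherever $T\ne0$, by Euler's identity.
\end{proof}

\section{Critical point interpretation}

We now relate the likelihood equations to $F=(n-1)P-T$. Let $\cL^\circ$ be the set of invertible matrices in $\cL$.

\begin{lemma}\label{critical}
A matrix $\Sigma\in\cL^\circ$ and its inverse $K$ satisfy \eqref{ML} if and only if $d_\Sigma F=0$. For generic $S$, the subscheme of $\cL^\circ$ defined by $dF=0$ is finite and reduced.
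\end{lemma}

\begin{proof}
Put $\tau=\langle S,K\rangle$, so that $T=\tau P$. For $A\in\cL$ we have $d_\Sigma P(A)=P\langle K,A\rangle$ and $d_\Sigma\tau(A)=-\langle KSK,A\rangle$. Hence
\begin{equation}\label{key}
d_\Sigma F(A)=P\,\big\langle KSK-K+(n-\tau)K,\;A\big\rangle.
\end{equation}
Taking $A=\Sigma$, we find
$$\langle KSK-K,\Sigma\rangle=\tau-n,\qquad d_\Sigma F(\Sigma)=(n-1)(n-\tau)P.$$
So each of the two systems forces $\tau=n$, and then they coincide by (\ref{key}).

For fixed $\Sigma$, the endomorphism $S\mapsto KSK-\langle S,K\rangle K$ of $\Sym_n$ is invertible. Indeed, if $KSK=\tau K$, pairing with $\Sigma$ gives $\tau=n\tau$, so $\tau=0$ and $S=0$. By (\ref{key}), the map $(\Sigma,S)\mapsto d_\Sigma F$ from $\cL^\circ\times\Sym_n$ to $\cL^\vee$ is thus a submersion. Its zero scheme is smooth, of the same dimension as $\Sym_n$. By generic smoothness, the fiber of this scheme over a generic $S$ is finite and reduced.
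\end{proof}

From now on $S$ is generic. Homogenizing $dF=0$ with a new variable $z$, we get
\begin{equation}\label{Z}
(n-1)\,dP=z\,dT.
\end{equation}
These are $m$ equations of degree $n-1$ on $\PP(\cL\oplus\CC)=\PP^m$. Let $Z$ be the scheme they define. The \emph{multiplicity} of an isolated point of $Z$ is the length of its local ring. Lemma \ref{critical} describes $Z$ on $\cL^\circ$. It remains to examine the singular matrices in the chart $z=1$, and the hyperplane $z=0$.

\section{Singular matrices}

We use a standard property of intersection multiplicities \cite[\S 12.4]{fulton}: if $m$ hypersurfaces of $\CC^m$ have multiplicities $e_1,\ldots,e_m$ at the origin, and their tangent cones meet only at the origin, then the origin is an isolated point of their intersection, of multiplicity $e_1\cdots e_m$.

\begin{lemma}\label{origin}
No nonzero singular matrix is a critical point of $F$. The zero matrix contributes $(n-2)^m$ to the length of $Z$.
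\end{lemma}

\begin{proof}
At a critical point we have $dT=(n-1)dP$, hence $T=nP$ by Euler's identity. If this point is a nonzero singular matrix, then $P=T=0$. By Lemma \ref{bertini} it cannot have corank one. It cannot be a node either, since there $dP=0$ and $dT\ne0$.

If $n=2$, then $T$ is a nonzero linear form, so the origin is not critical. If $n\ge3$, the lowest degree parts of the $m$ partial derivatives $\partial_iF$ are the forms $-\partial_iT$, of degree $n-2$. By Lemma \ref{bertini} their only common zero is the origin, which therefore has multiplicity $(n-2)^m$.
\end{proof}

\section{Points at infinity}

\begin{lemma}\label{infinity}
The points of $Z$ on the hyperplane $z=0$ are the nodes. Each of them is isolated in $Z$, of multiplicity two.
\end{lemma}

\begin{proof}
For $z=0$ the equations (\ref{Z}) reduce to $dP=0$, which proves the first claim.

Near a node, take the coordinates $a,b,c$ of (\ref{local}) together with $t=z/(n-1)$, so that $Z$ is defined by $dP=t\,dT$. Throughout this chart $C,B,A,\Sigma$ is a basis of $\cL$. Evaluating on this basis, we obtain the following equations for $Z$:
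$$a=\alpha t+O_2,\quad b=\beta t+O_2,\quad c=\gamma t+O_2,\quad nP-(n-1)tT=0.$$
The first three define a smooth curve germ with parameter $t$. Along it, (\ref{local}) gives $P=\Delta t^2+O(t^3)$ and $T=2\Delta t+O(t^2)$. The last equation thus becomes
$$(2-n)\Delta t^2+O(t^3)=0.$$
Since $n\ge3$ and $\Delta\ne0$, the left hand side vanishes to order exactly two.
\end{proof}

\section{Proof of the Theorem}

By Lemmas \ref{critical}, \ref{origin} and \ref{infinity}, the scheme $Z$ is finite. It is cut out in $\PP^m$ by $m$ equations of degree $n-1$, so its length is $(n-1)^m$ by B\'ezout's theorem. The same three lemmas then give
$$(n-1)^m=ML_m+(n-2)^m+2\,\#\{\text{nodes}\}.$$

\medskip\noindent $\mathbf{m=2}$. There is no node, and
$$ML_2=(n-1)^2-(n-2)^2=2n-3.$$

\medskip\noindent $\mathbf{m=3}$. There is still no node, and
$$ML_3=(n-1)^3-(n-2)^3=3n^2-9n+7.$$

\medskip\noindent $\mathbf{m=4}$. There are $\binom{n+1}{3}$ nodes, and
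$$ML_4=(n-1)^4-(n-2)^4-2\binom{n+1}{3}=\frac{11}{3}n^3-18n^2+\frac{85}{3}n-15.$$
This proves Theorem \ref{main}. \qed

\medskip
The only property of $\cL$ that we used is \eqref{star}, so the formulas hold for every subspace satisfying it. For $m=3$, this condition says that $P$ defines a smooth plane curve of degree $n$. In particular, every net of conics with smooth discriminant has ML-degree $7$ as a covariance model, as Dye, Kohn, Rydell and Sinn expected \cite[Section 5]{dkrs}.

\section{Some questions}

Lemma \ref{critical} holds in every dimension. For $m\ge5$, however, the matrices of corank at least two give a positive dimensional subset of $Z$ at infinity, and the count above no longer applies.
\begin{enumerate}
\item For $m=5$ and $n=3,4,5,6$, the values $3,71,361,1121$ in \cite[Table 1]{stz} agree with
$$(n-1)^5-(n-2)^5-7(n-2)\binom{n+1}{3}.$$
This is only a numerical observation. Can it be proved for all $n$ by computing the contribution to (\ref{Z}) of the curve of corank two matrices?
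\item Beyond the formulas of Theorem \ref{main}, \cite[Conjecture 4.2]{stz} predicts that $ML_m$ is a polynomial in $n$ for every $m$. We have not addressed this. Can it be deduced from the equations (\ref{Z})?
\end{enumerate}

\end{document}
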